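\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ccal}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

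\title{The symplectic classification of $p$-adic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a global symplectic classification of $p$-adic analytic integrable systems, for every prime $p$ and in every dimension. Non-degenerate critical points of all ranks and Williamson types are allowed, and so are degenerate orbits which are isolated among the degenerate points of their fiber. A proper system is determined by the volumes of the sets of points at which it has a given germ. For a general system one has to renormalize these volumes and to record which of the sets are relatively compact. For proper non-degenerate systems we also determine exactly which invariants occur. This is a $p$-adic counterpart of the classifications of toric and semitoric systems, with no periodicity assumption. The theory applies to the $p$-adic Jaynes-Cummings model for every $p$. An example shows that the condition on degenerate orbits cannot be removed.
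\end{abstract}

\maketitle

\section{Introduction}

An integrable system on a $2n$-dimensional symplectic manifold consists of $n$ Poisson commuting functions which are independent almost everywhere. A central problem in symplectic geometry is to classify these systems, that is, to find invariants which determine them and to say which values the invariants take. Over the real numbers this has been done for several classes: regular Lagrangian fibrations \cite{Duistermaat}, toric systems \cite{Delzant}, Morse functions on surfaces \cite{DMT}, and semitoric systems in dimension four \cite{PVN1,PVN2,PPT}. The invariants include polygons, characteristic classes, and a Taylor series for each focus-focus point \cite{VuNgoc}. We refer to \cite{Zung} for the global theory with more general singularities.

Pelayo, Voevodsky and Warren \cite[Section 7]{PVW} proposed to build the same theory over the field $\Qp$ of $p$-adic numbers. Crespo and Pelayo \cite{CP-JC} took the first step by working out the $p$-adic Jaynes-Cummings model, as a test case for a general theory. They later studied a second example \cite{CP-angular}, the quadratic parts of critical points \cite{CP-WW1,CP-WW2,CP-contrast} and group actions \cite{CP-actions}. They also proved a Darboux theorem, and deduced that a $p$-adic symplectic manifold is determined by its dimension, its volume and whether it is compact \cite{CP-Darboux}, a symplectic version of a theorem of Serre \cite{Serre}. Recently Terskii \cite{Terskii} proved the $p$-adic Eliasson-Vey theorem at points of rank $0$. These results concern the underlying manifold, a single point, or a particular system. As far as we know, there has been no classification of $p$-adic integrable systems, either globally or in the neighborhood of a singular fiber.

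In this paper we give such a classification. We partition the manifold into \emph{strata}, putting two points in the same stratum when the system has isomorphic germs at them. The Hamiltonian flows define a measure on each stratum. We prove that, under a mild condition on the degenerate points, the volumes of the strata form a complete invariant of a proper system. We then remove the properness assumption, and in the proper non-degenerate case we describe the range of the invariant.

Since $p$-adic manifolds are totally disconnected, an isomorphism can be built by cutting two systems into pieces and matching the pieces, as is done for manifolds in \cite{Serre,CP-Darboux}. A result in the same spirit for $p$-adic integrals is proved in \cite{CluHal}. The obstacle here is that a stratum which accumulates at a point of lower rank has infinite volume. Once some pieces have been matched and removed, the volumes no longer tell us directly how much is left. We solve this by extracting a finite and additive \emph{renormalized volume} from the strata in nearby fibers. The construction is modeled on the regularized action of V\~u Ng\d oc \cite{VuNgoc} and on Shalika's germ expansion of orbital integrals \cite{Shalika}.

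\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:main} defines the invariants and states the results.
\item Section \ref{sec:local} classifies the non-degenerate germs.
\item Section \ref{sec:strata} describes the strata and their neighborhoods.
\item Section \ref{sec:renorm} constructs the renormalized volume.
\item Section \ref{sec:proofs} proves the uniqueness and existence theorems.
\item Section \ref{sec:JC} treats the Jaynes-Cummings model.
\item Section \ref{sec:example} shows that a condition on degenerate points is needed.
\end{itemize}
Appendix \ref{app:normal} proves the normal form theorem at non-degenerate points of any rank.

\section{Main results}\label{sec:main}

Throughout, $p$ is any prime number. Manifolds are Hausdorff and second countable, and \emph{analytic} means locally given by convergent power series. A \emph{system} is a $p$-adic analytic integrable system $F=(f_1,\ldots,f_n):(M,\omega)\to\Qp^n$ with $\dim M=2n$, as in \cite[Section 3]{CP-JC}: the $f_i$ Poisson commute and their differentials are independent outside a set of measure zero. We often denote it by $M$. Open subsets and disjoint unions of systems are systems. An \emph{isomorphism} is a bi-analytic map $\phi:M\to M'$ with
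\[\phi^*\omega'=\omega,\qquad F'\circ\phi=F.\]
Our conventions are $\imath(X_f)\omega=\dd f$ and $\{f,g\}=X_gf$.

Let $m\in M$ have rank $r$, meaning that $\dd F(m)$ has rank $r$. The map $a\mapsto X_{a\cdot F}(m)$ gives an exact sequence
\begin{equation}\label{eq:exact}
0\to\fh_m\to\Qp^n\to L_m\to 0,
\end{equation}
where $L_m\subset\mathrm{T}_mM$ has dimension $r$. The space $W_m=\ker\dd F(m)/L_m$ is symplectic. For $a\in\fh_m$ the quadratic term of $a\cdot F$ at $m$ induces a quadratic form on $W_m$, and these forms make up a space $\ft_m$.

A \emph{Cartan pair} $(W,\ft)$ is a symplectic vector space $W$ over $\Qp$ with a Cartan subalgebra $\ft$ of its Lie algebra of quadratic forms. We define $q:W\to\ft^*$ by $q(w)(a)=a(w)$, and we let $\ft^\circ$ be the lattice of those $a\in\ft$ for which the linear vector field $X_a$ has integral eigenvalues. The point $m$ is \emph{non-degenerate} if $(W_m,\ft_m)$ is a Cartan pair; in this case $\fh_m\cong\ft_m$. Regular points count as non-degenerate, with $W_m=0$. A system is non-degenerate if all its points are.

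\begin{definition}
A system is \emph{tame} if, near each degenerate point $m$, the degenerate points of the fiber through $m$ form a submanifold whose dimension is the rank of $m$.
\end{definition}

In other words, the only degenerate points of the fiber near $m$ are those of the orbit of $m$. Non-degenerate systems are tame. So are systems with one degree of freedom and isolated critical points, and systems whose degenerate orbits are parabolic.

\begin{definition}
The \emph{type} of a point $m$ is the isomorphism class $\tau$ of the germ of $(M,\omega,F)$ at $m$. It determines the rank, the space $\fh_\tau=\fh_m$ and the value $c=F(m)$; we say that $\tau$ lies \emph{over} $c$. The \emph{stratum} $M_\tau$ is the set of points of type $\tau$. We write $\sigma<\tau$ if $\sigma\ne\tau$ and a point of type $\sigma$ is a limit of points of type $\tau$.
\end{definition}

In a tame system $M_\tau$ is a submanifold with tangent spaces $L_m$ (Lemma \ref{lem:strata}). We give $\Qp^n$ its standard Haar measure. We give $\fh_\tau$ the Haar measure for which $\ft_m^\circ$ has measure $1$ if $\tau$ is non-degenerate, and for which $\fh_\tau\cap\Zp^n$ has measure $1$ otherwise. By \eqref{eq:exact} each $L_m$ acquires a Haar measure, and these define a measure on $M_\tau$. We put
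\[V_M(\tau)=\vol(M_\tau)\in[0,\infty].\]
On regular types $V_M$ is the density of the push-forward of the Liouville measure, that is, of the analog of the Duistermaat-Heckman measure \cite{DH}. If $\tau$ has rank $0$, then $V_M(\tau)=\kappa_\tau\cdot\#M_\tau$, where $\kappa_\tau$ is a power of $p$ which depends only on $\tau$. We set $R_\tau=\kappa_\tau\Z$ if $\tau$ has rank $0$, and $R_\tau=\Z[1/p]$ otherwise.

\begin{theorem}[Classification of proper systems]\label{thm:proper}
Let $B\subset\Qp^n$ be open, and let $F:M\to B$ and $F':M'\to B$ be tame systems which are proper as maps to $B$. They are isomorphic if and only if $V_M=V_{M'}$.
\end{theorem}

Many natural systems are not proper; for example, the $p$-adic sphere is not compact when $p$ is odd. In Section \ref{sec:renorm} we attach to every tame system a \emph{renormalized volume} $v_M(\tau)\in\R\cup\{\infty\}$, which equals $V_M(\tau)$ whenever $M_\tau$ is closed. It is canonical for non-degenerate systems. In general it depends on reference neighborhoods of the degenerate types, which are chosen once for all systems. Let $\ccal_M$ be the set of types $\tau$ for which $M_\tau$ is relatively compact.

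\begin{theorem}[Classification without properness]\label{thm:general}
Two tame systems $M$ and $M'$ of the same dimension are isomorphic if and only if $v_M=v_{M'}$ and $\ccal_M=\ccal_{M'}$.
\end{theorem}

For non-degenerate systems all the ingredients can be made explicit. We begin with the types.

\begin{theorem}[Non-degenerate types]\label{thm:types}
The non-degenerate types of rank $r$ over $c$ are in bijection with the triples $(W,\ft,I)$, where $(W,\ft)$ is a Cartan pair with $\dim W=2(n-r)$ and $I:(\Qp^n,c)\to(\ft^*,0)$ is a germ of analytic submersion, taken up to linear isomorphism of Cartan pairs.
\end{theorem}

We write $[I]_c$ for the type given by $(W,\ft,I)$. Every Cartan pair is canonically a direct sum of \emph{blocks} (Lemma \ref{lem:blocks}). A block is given by a finite extension $K$ of $\Qp$ and a non-degenerate quadratic form $\nu$ on $K^2$:
\begin{equation}\label{eq:block}
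W=K^2,\qquad\omega_W=\Tr_{K/\Qp}(\dd y\wedge\dd\eta),\qquad\ft=\{\Tr_{K/\Qp}(a\nu)\mid a\in K\}.
\end{equation}
The trace identifies $\ft^*$ with $K$ and $q$ with $\nu$. The block is either \emph{split}, with $\nu=y\eta$, or \emph{anisotropic}.

Each block has a function $\gamma:\ft^*\to\Z[1/p]$. We set $\gamma(0)=0$ and, for $t\ne0$,
\[\gamma(t)=\begin{cases}\theta_K(\ord_K t+1)&\text{if the block is split};\\ \vol(\nu^{-1}(t))&\text{if it is anisotropic}.\end{cases}\]
Here $\ord_K:K^\times\to\Z$ is the normalized valuation, $1-\theta_K$ is the inverse of the cardinality of the residue field, and the measure on $\nu^{-1}(t)$ is the one for which the vector fields of a basis of $\ft^\circ$ span volume $1$. In the anisotropic case $\gamma$ is constant on $\nu(K^2\setminus\{0\})$ and zero elsewhere.

Let $U\subset\Qp^n$ be open and let $I:U\to\ft^*$ be a submersion, with components $I_i$ indexed by the blocks. For a set $S$ of blocks put $I_S=(I_i)_{i\in S}$, and let $S(c)=\{i\mid I_i(c)=0\}$. The \emph{elementary function} $e_I$ is defined on the non-degenerate types over $U$ by
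\[e_I\big([I_{S(c)}]_c\big)=\prod_{i\notin S(c)}\gamma_i(I_i(c))\qquad(c\in U),\]
and by $e_I=0$ on all other types.

\begin{definition}\label{def:admissible}
A function $v$ on the non-degenerate types over an open set $B$ is \emph{coherent} if, locally on $B$, it is a finite $\Q$-linear combination of elementary functions. It is \emph{admissible} if in addition
\begin{enumerate}
\item $v(\tau)\in R_\tau$ for every $\tau$;
\item $v(\tau)>0$ whenever $\tau$ is minimal for $<$ among the types at which $v\ne0$.
\end{enumerate}
\end{definition}

For non-degenerate types, $\sigma<\tau$ means that $\tau$ is obtained from $\sigma$ by deleting one or more split blocks (Corollary \ref{cor:nearby}).

\begin{theorem}[Existence and uniqueness for non-degenerate systems]\label{thm:existence}
Let $B\subset\Qp^n$ be open. The map $M\mapsto v_M$ is a bijection from the isomorphism classes of proper non-degenerate systems $F:M\to B$ onto the admissible functions over $B$.
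\end{theorem}

\begin{remark}
Let $n=2$ and $p\not\equiv1\bmod4$. The focus-focus model is the split block over $\Qp(\ii)$, where $\ii^2=-1$. Suppose that the fiber over $c$ of a proper system has one critical point, which is focus-focus of type $\sigma=[I]_c$. Coherence says that the nearby fibers have volume
\[\kappa_\sigma\,\gamma(I(c'))+s,\]
where $s$ is the renormalized volume of the regular part of the singular fiber. Near this fiber the system is determined by $\sigma$ and $s$, and every $s\in\Z[1/p]$ occurs. Thus one number takes the place of the Taylor series of \cite{VuNgoc}.
\end{remark}

In the real classifications one usually allows a change of coordinates in the base. The following statement covers this; the equivalence used for semitoric systems corresponds to maps $h$ which preserve the first coordinate.

\begin{corollary}\label{cor:base}
Let $F:M\to B$ and $F':M'\to B'$ be non-degenerate, and let $h:B\to B'$ be bi-analytic. Put $h_*[I]_c=[I\circ h^{-1}]_{h(c)}$. There is a symplectomorphism $\phi$ with $F'\circ\phi=h\circ F$ if and only if, for every non-degenerate type $\tau$ over a point $c\in B$,
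\[v_{M'}(h_*\tau)=|\det\dd h(c)|_p^{-1}\,v_M(\tau)\qquad\text{and}\qquad h_*\tau\in\ccal_{M'}\iff\tau\in\ccal_M.\]
\end{corollary}

\begin{table}[ht]
\begin{tabular}{p{.27\linewidth}|p{.31\linewidth}|p{.31\linewidth}|}
& Real & $p$-adic\\ \hline
Regular fiber & action variables & one volume\\ \hline
Focus-focus fiber with one critical point & a Taylor series & one number in $\Z[1/p]$\\ \hline
Gluing invariants & monodromy, Chern class, twisting index & none\\ \hline
\end{tabular}
\medskip
\caption{Invariants of proper systems, besides the germs at their points.}
\end{table}

We now return to the Jaynes-Cummings model of \cite{CP-JC}. It is defined on $\mathrm{S}^2_p\times\Qp^2$, where $\mathrm{S}^2_p$ is the sphere $x^2+y^2+z^2=1$, by
\[J=\frac{u^2+v^2}{2}+z,\qquad H=\frac{ux+vy}{2},\qquad\omega=-\frac{\dd x\wedge\dd y}{z}+\dd u\wedge\dd v.\]
Let $E_{j,h}$ be the plane cubic $b^2=P(z)$, where $P(z)=2(j-z)(1-z^2)-4h^2$.

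\begin{theorem}[The $p$-adic Jaynes-Cummings model]\label{thm:JC}
The Jaynes-Cummings model is tame for every $p$, so it is determined by the invariants of Theorem \ref{thm:general}.
\begin{enumerate}
\item Let $p\equiv1\bmod4$. A tame system $M$ is isomorphic to the model if and only if the same types occur in both, each of the two types of rank $0$ occurs exactly once in $M$, and $v_M=\infty$ at all the other types which occur.
\item Let $p\equiv3\bmod4$ and let $(j,h)\in\Zp^2$ be such that $P$ has no multiple root modulo $p$. Then the volume of the fiber over $(j,h)$ is
\[\frac{p+1}{p^2}\,\#E_{j,h}(\F_p),\]
where the point at infinity is counted.
\end{enumerate}
\end{theorem}

Finally, Theorem \ref{thm:proper} is false without tameness.

\begin{proposition}\label{prop:example}
For every $p$ there are two non-isomorphic compact systems in dimension $4$, given by polynomials and tame outside two points, with $V_M=V_{M'}$.
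\end{proposition}

\begin{remark}
We do not list the degenerate types, and we describe the range of the invariants only for proper non-degenerate systems. Also, a $p$-adic circle action is not determined by its momentum map, and our isomorphisms are not required to respect a prescribed action.
\end{remark}

\section{Local types of $p$-adic integrable systems}\label{sec:local}

\subsection{Adapted charts}

Local flows of analytic vector fields exist, commuting independent vector fields can be straightened simultaneously, and closed forms are locally exact. The power series proofs apply over $\Qp$, because dividing the terms of degree $d$ by $d$ or by $d!$ keeps the radius of convergence positive.

An \emph{adapted chart} at a point $m$ of rank $r$ is a system of coordinates $(x,\xi,w)\in\Qp^r\times\Qp^r\times W$ centered at $m$, with $W$ a symplectic vector space, such that
\[\omega=\sum_l\dd x_l\wedge\dd\xi_l+\omega_W,\qquad F=G(\xi,w),\]
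and $\xi$ is an analytic function of $F$. Translations in $x$ preserve these formulas. Every point of the chart has rank at least $r$, with equality exactly when $\dd_wG=0$.

\begin{lemma}[Carath\'eodory's lemma]\label{lem:adapted}
There is an adapted chart at $m$ in which $\xi_1,\ldots,\xi_r$ are components of $F-F(m)$.
\end{lemma}

\begin{proof}
Start with $r$ components of $F-F(m)$ which are independent at $m$. If $\xi_1,\ldots,\xi_s$ are independent commuting functions and $s<n$, their vector fields have $2n-s>s$ independent common first integrals, so we can add one more function. When $s=n$, choose $x_i$ with $X_{\xi_j}x_i=\delta_{ij}$. Then $(x,\xi)$ are coordinates, and the closed form $\omega-\sum\dd x_i\wedge\dd\xi_i$ is annihilated by every $\partial/\partial x_j$. Hence it equals $\sum\dd\alpha_i(\xi)\wedge\dd\xi_i$, and we replace $x_i$ by $x_i+\alpha_i$. Let $w$ collect the last $n-r$ pairs of coordinates. Since $F$ commutes with $\xi_1,\ldots,\xi_r$, it does not depend on $x_1,\ldots,x_r$.
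\end{proof}

\begin{theorem}[Normal form]\label{thm:normal}
At a non-degenerate point there is an adapted chart in which $F=g(\xi,q(w))$, where $(W,\ft)$ is a Cartan pair and $g:(\Qp^r\times\ft^*,0)\to(\Qp^n,F(m))$ is bi-analytic.
\end{theorem}

This is the $p$-adic form of the theorems of R\"ussmann, Vey and Eliasson \cite{Russmann,Vey,Eliasson}. For $r=0$ it is \cite[Theorem 4.1]{Terskii}. We prove it for all $r$ in Appendix \ref{app:normal}. We call such a chart \emph{normal}, and we denote by $I$ the $\ft^*$-component of $g^{-1}$, so that $I\circ F=q$.

\subsection{Cartan pairs}

Let $(W,\ft)$ be a Cartan pair with $\dim W=2k$. Over a finite Galois extension $K'$ of $\Qp$ there are linear coordinates with $\omega_W=\sum\dd y_j\wedge\dd\eta_j$ such that the forms $q_j=y_j\eta_j$ are a basis of $\ft\otimes K'$. The \emph{weight} of a monomial in $(x,\xi)$ times $y^\alpha\eta^\beta$ is $\alpha-\beta\in\Z^k$. If $h$ is a series in $(\xi,q)$ and $u$ has weight $\mu$, then
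\begin{equation}\label{eq:weight}
X_hu=\sum_l\frac{\partial h}{\partial\xi_l}\frac{\partial u}{\partial x_l}+\Big(\sum_j\mu_j\frac{\partial h}{\partial q_j}\Big)u,
\end{equation}
which again has weight $\mu$.

The next lemma is the standard description of the maximal tori of a symplectic group.

\begin{lemma}\label{lem:blocks}
Every Cartan pair is canonically a direct sum of blocks \eqref{eq:block}. The function $\gamma$ of a block is invariant under isomorphisms, takes values in $\Z[1/p]$, and is locally constant away from $0$.
\end{lemma}

\begin{proof}
View $\ft$ as a space of endomorphisms of $W$. Let $A$ be the algebra of endomorphisms which commute with $\ft$ and are self-adjoint for $\omega_W$. Over $K'$ these are the maps which are scalar on each plane $(y_j,\eta_j)$. Hence $A$ is a product of fields, $W$ is a free $A$-module of rank $2$, and $\ft$ is a free $A$-module of rank $1$. The idempotents of $A$ split $(W,\ft)$ orthogonally.

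On the summand of a field $K$ we have $\omega_W=\Tr\circ\,\omega_K$ for a unique alternating $K$-bilinear form $\omega_K$. If $T$ generates $\ft$ over $K$, then $T$ is invertible and we take $\nu(w)=\omega_K(Tw,w)/2$. If $\nu$ is isotropic, we choose a symplectic basis of isotropic vectors and rescale $T$ to get $\nu=y\eta$.

In the split case $\ft^\circ$ corresponds to the ring of integers $\ocal_K$, so $\ord_K$ is intrinsically defined on $\ft^*$. In the anisotropic case $\gamma$ is intrinsic by definition. For $t\ne0$, the compact commutative group $\mathrm{SO}(\nu)$, whose Lie algebra is $\ft$, acts simply transitively on $\nu^{-1}(t)$ whenever this set is non-empty. So these sets all have the same volume, a finite sum of powers of $p$. The set of such $t$ is a union of cosets of the open subgroup of squares in $K^\times$.
\end{proof}

\subsection{The non-degenerate types}

\begin{proof}[Proof of Theorem \ref{thm:types}]
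A normal chart gives a triple $(W,\ft,I)$. Every triple arises in this way, because a submersion can be completed to a bi-analytic germ $g^{-1}$. It remains to compare two germs $g(\xi,q)$ and $g'(\xi,q)$.

Suppose that they give the same triple. Then $g^{-1}\circ g'$ has the form $(\xi',t)\mapsto(\psi(\xi',t),t)$. Define functions $\xi'$, $x'$ and $a$ of $(x,\xi,w)$, with $a$ taking values in $\ft$, by
\[\xi=\psi(\xi',q(w)),\qquad x'=x\cdot\frac{\partial\psi}{\partial\xi'},\qquad a=x\cdot\frac{\partial\psi}{\partial t},\]
and put $w'=\exp(X_a)w$, which is defined near the origin. In dual bases of $\ft$ and $\ft^*$ we have $x\cdot\dd\xi=x'\cdot\dd\xi'+\sum a_j\dd q_j$. Moreover the pullback of $\omega_W$ by $w'$ is $\omega_W+\sum\dd a_j\wedge\dd q_j$, as one sees over $K'$ from
\[\dd(\mathrm{e}^{a}y)\wedge\dd(\mathrm{e}^{-a}\eta)=\dd y\wedge\dd\eta+\dd a\wedge\dd(y\eta).\]
Hence $(x,\xi,w)\mapsto(x',\xi',w')$ is symplectic. Since $q(w')=q(w)$, it is an isomorphism between the two germs.

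Conversely, let $\phi$ be an isomorphism between the germs. Its differential preserves the $x$-space $L_m$ and induces an isomorphism of Cartan pairs, which we use to identify them. We have $q\circ\phi=h(\xi,q)$, where $h=I'\circ g$. Work over $K'$, and put $x'=x\circ\phi$ and $y_i'=y_i\circ\phi$. As $\phi$ is symplectic,
\[X_{h_j}x'=0,\qquad X_{h_j}y_i'=\delta_{ij}y_i'.\]
Let $\bar x'$ be the part of weight $0$ of $x'$. The matrix $\partial\bar x'/\partial x$ is invertible at the origin, so the first equation and \eqref{eq:weight} give $\partial h_j/\partial\xi=0$. The part of $y_i'$ which has the weight of $y_i$ is not zero, because it contains the monomial $y_i$. So the second equation gives $\partial h_j/\partial q_i=\delta_{ij}$. Therefore $h(\xi,t)=t$, which means $I'=I$.
\end{proof}

\begin{corollary}\label{cor:nearby}
In a normal chart, the point $(x,\xi,w)$ is non-degenerate of type $[I_S]_c$, where $c$ is its image and $S=\{i\mid w_i=0\}$. Different sets $S$ give different types. In particular non-degeneracy is an open condition, and $[I]_c<\tau$ if and only if $\tau=[I_S]_c$, where the complement of $S$ is a non-empty set of split blocks.
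\end{corollary}

\begin{proof}
Each $\nu_i$ is a submersion away from $0$. So the system formed by $\xi$ and the $\nu_i$ with $i\notin S$ is regular at the point, and applying Lemma \ref{lem:adapted} to it gives a normal chart with submersion $I_S$. The type determines $\ker\dd I_S(c)$, and hence $S$. Finally, the fiber through the origin is $\{\xi=0,\ \nu_i(w_i)=0\text{ for all }i\}$, and $\nu_i$ has non-trivial zeros exactly when the block is split.
\end{proof}

\section{Strata and their neighborhoods}\label{sec:strata}

From here to the end of Section \ref{sec:proofs} all systems are tame, and all types are types of points of tame systems.

\begin{lemma}\label{lem:strata}
Take an adapted chart at a point $m$ of type $\sigma$ and rank $r$. Near $m$, the points of the fiber through $m$ which lie outside $\{\xi=0,w=0\}$ are non-degenerate and have rank greater than $r$. In particular $M_\sigma=\{\xi=0,w=0\}$ near $m$.
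\end{lemma}

\begin{proof}
All points of $\{\xi=0,w=0\}$ have type $\sigma$. The other nearby points of the fiber are non-degenerate, by tameness if $m$ is degenerate and by Corollary \ref{cor:nearby} if it is not.

The fiber lies in $\{\xi=0\}$, and its points of rank $r$ satisfy $\dd_wG(0,w)=0$. Take a ball on which $G(0,\cdot)$ is a convergent power series. Let $A$ be the quotient of the Tate algebra of this ball by the entries of $\dd_wG(0,\cdot)$. At a non-degenerate point of rank $r$, some linear combination of the components of $G(0,\cdot)$ has invertible Hessian. Its partial derivatives generate the maximal ideal of the local ring, so the point is isolated in $\operatorname{Spec}A$. Since $A$ is Noetherian \cite[Section 5.2.6]{BGR}, there are only finitely many such $w$.
\end{proof}

It follows that if $\sigma<\tau$, then $\tau$ is non-degenerate, lies over the same point as $\sigma$, and has greater rank. So $<$ is a partial order. Each stratum is locally closed, and its boundary is the closed set
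\[\partial M_\tau:=\overline{M_\tau}\setminus M_\tau=\bigcup_{\sigma<\tau}M_\sigma.\]

\begin{definition}
Fix an adapted chart at a point of type $\sigma$ and rank $r$. A \emph{box of type $\sigma$} is a system $D\times N$ given by the formulas of the chart. Here $D\subset\Qp^r$ is compact, open and non-empty, and $N$ is a compact open neighborhood of $(\xi,w)=(0,0)$ on which Lemma \ref{lem:strata} holds. Its \emph{core} is $D\times\{0\}$.
\end{definition}

The vector fields $X_{f_i}$ are constant along the core, so the measure on the core is $|\dd x|$ times a power of $p$. Consequently:
\begin{equation}\label{eq:values}
\begin{gathered}
\text{every compact open subset of $M_\sigma$ has volume in $R_\sigma$, and every}\\
\text{$a\in R_\sigma$ with $0\le a<V_M(\sigma)$ is the volume of such a subset.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:transport}
Fix an adapted chart for $\sigma$, and let $P$ be a compact open subset of $M_\sigma$. For all large $e$ and all small $N$, the set $P$ has a neighborhood which is a finite disjoint union of copies of the box $p^e\Zp^r\times N$, whose cores make up $P$. This neighborhood shrinks to $P$ as $N$ shrinks.

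In particular, compact open sets $P\subset M_\sigma$ and $P'\subset M'_\sigma$ of the same volume have arbitrarily small isomorphic compact open neighborhoods.
\end{lemma}

\begin{proof}
Each point of $P$ has a neighborhood isomorphic to a box in the given chart, with core inside $P$. Finitely many of these cores cover $P$. Replace them by disjoint compact open subsets, cut those into balls of radius $p^{-e}$, and translate in $x$. The cores are now disjoint compact sets, so the boxes are disjoint when $N$ is small. For the last statement use the same $e$ and $N$ for $P$ and $P'$. The number of boxes is then determined by the volume.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Let $C$ be a compact system and let $c\in\Qp^n$. The points of minimal rank in the fiber over $c$ form finitely many compact strata, and so do its degenerate points. Over a small ball around $c$, the system $C$ coincides with a finite disjoint union of boxes whose types lie over $c$.
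\end{lemma}

\begin{proof}
Both sets are compact, and by Lemma \ref{lem:strata} the strata they contain are open in them. This proves the first statement. Remove from $C$ disjoint boxes which cover the points of minimal rank in the fiber. What is left is compact, and the minimal rank in its fiber is greater. After at most $n+1$ steps the remainder misses the fiber, so its image misses a ball around $c$.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $C$ is compact, then $V_C(\tau)<\infty$ if and only if $C_\tau$ is compact. In any system $M$, if $M_\tau$ is not closed then $V_M(\tau)=\infty$.
\end{lemma}

\begin{proof}
Cut $C$ into finitely many balls on which $\omega$, $F$ and the $X_{f_i}$ are given by convergent power series. For large $e$ the joint flow of the $X_{f_i}$ converges on each ball for times in $p^e\Zp^n$, and defines an action of this group on $C$ by automorphisms.

Let $\Gamma$ be the intersection of $p^e\Zp^n$ with a linear complement of $\fh_\tau$. For $m\in C_\tau$ the orbit map $\Gamma\to C_\tau$ is locally bi-analytic, and it pulls the measure of $C_\tau$ back to a Haar measure which does not depend on $m$. The stabilizer of $m$ is a discrete subgroup of a compact torsion-free group, so it is trivial. Hence $C_\tau$ is a disjoint union of compact open orbits, all of the same positive volume. This proves the first statement. For the second, apply it to a compact open neighborhood of a point of $\partial M_\tau$.
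\end{proof}

\section{The renormalized volume}\label{sec:renorm}

\subsection{Coherent functions}

Let $\tau=[I]_c$ be non-degenerate of rank $r$. The germ at $c$ of the $r$-dimensional manifold $Z_\tau=I^{-1}(0)$ depends only on $\tau$. The same is true of the germ of the family of types $\tau_{c'}=[I]_{c'}$, for $c'\in Z_\tau$, and of the germ $e_\tau$ of $e_I$.

We say that a property holds at \emph{almost all types near $c$} if, for every non-degenerate $\tau$ over $c$, it holds at $\tau_{c'}$ for almost every $c'$ in some neighborhood of $c$ in $Z_\tau$. When $r=0$ this means that it holds at $\tau$.

\begin{lemma}\label{lem:coherent}
Let $v$ be coherent near $c$. Then, over a neighborhood of $c$,
\begin{equation}\label{eq:expansion}
v=\sum_{\sigma\text{ over }c}v(\sigma)\,e_\sigma,
\end{equation}
and the sum is finite. If $v$ vanishes at almost all types near $c$, it vanishes over a neighborhood of $c$.
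\end{lemma}

\begin{proof}
The functions $\gamma_i$ are locally constant away from $0$. So near $c$ any $e_I$ is a constant multiple of $e_\sigma$, where $\sigma=[I_{S(c)}]_c$. Hence $v$ is a finite combination of the $e_\sigma$ near $c$. Over $c$ itself $e_\sigma$ is the indicator function of $\sigma$, which identifies the coefficients.

Suppose that the sum has a non-zero term, and choose $\tau$ of minimal rank among the types over $c$ with $v(\tau)\ne0$. We claim that $v(\tau_{c'})=v(\tau)$ for all $c'\in Z_\tau$ near $c$, which proves the last statement. We have $e_\tau(\tau_{c'})=1$. If $v(\sigma)e_\sigma(\tau_{c'})\ne0$, then comparing ranks shows that $c'\in Z_\sigma$ and $\sigma_{c'}=\tau_{c'}$. So the submersions which define $\sigma$ and $\tau$ agree near $c'$, up to an isomorphism of Cartan pairs. We may assume that $c'$ lies in a ball around $c$ on which both are convergent power series. Then they agree on the whole ball, and $\sigma=\tau$.
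\end{proof}

\begin{lemma}\label{lem:sard}
If $C$ is compact, then $V_C$ is finite at almost all types near any point $c$.
\end{lemma}

\begin{proof}
Let $\tau$ over $c$ be non-degenerate of rank $r$. If $r=0$, then $C_\tau$ is closed and Lemma \ref{lem:infinite} applies. Otherwise choose a linear map $\pi:\Qp^n\to\Qp^r$ which is a chart for $Z_\tau$ near $c$. If $\pi(c')$ is a regular value of $\pi\circ F$, there are no points of rank less than $r$ over $c'$, so the stratum of $\tau_{c'}$ is compact. It is therefore enough to know Sard's theorem for analytic maps to $\Qp^r$.

We recall its proof, by induction on the dimension of the source. Work on a ball where the map is a power series, and let $s$ be its maximal rank. The points of rank $s$ are regular if $s=r$. If $s<r$, they are mapped into countably many submanifolds of dimension $s$, by the constant rank theorem. The points of smaller rank are zeros of a non-zero power series. Each of them is a simple zero of this series or of one of its derivatives, so they lie in countably many smooth hypersurfaces. They are critical points of the restrictions to these hypersurfaces, to which the induction hypothesis applies.
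\end{proof}

\subsection{Proper non-degenerate systems}

\begin{proposition}\label{prop:nondeg}
Let $F:M\to B$ be proper and non-degenerate. There is a unique coherent function $v_M$ over $B$ such that $v_M(\tau)=V_M(\tau)$ whenever $V_M(\tau)<\infty$. It is admissible, and additive under disjoint unions.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemmas \ref{lem:coherent} and \ref{lem:sard}, and additivity follows from uniqueness. Uniqueness also shows that it is enough to construct $v_M$ near a point $c$. By Lemma \ref{lem:decomposition}, in which we are free to use normal charts and sets $N$ of product form, we may replace $M$ by a box
\[X=D\times D'\times\prod_i\Lambda_i,\qquad\Lambda_i=p^e\ocal_{K_i}^2,\qquad F=g(\xi,q(w)),\qquad g(0)=c.\]
Use a basis of $\ft^\circ$ as coordinates on $\ft^*$. We may assume that $g$ is bi-analytic, with $|\det\dd g|_p$ constant, on a ball containing all the values of $(\xi,q)$.

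Let $\ell_i(t)$ be the volume of $\{w\in\Lambda_i\setminus\{0\}\mid\nu_i(w)=t\}$. For an anisotropic block we have $\ell_i(t)=\gamma_i(t)$ for all small $t$, including $t=0$, and we put $b_i=0$. For a split block the vector field of $a\in K_i$ is $a(y\,\partial/\partial y-\eta\,\partial/\partial\eta)$. So the measure on $\{y\eta=t\}$ is the multiplicative Haar measure in $y$ which gives the units volume $\theta_{K_i}$. Counting the possible valuations of $y$, we get
\[\ell_i(t)=\gamma_i(t)-b_i\quad\text{for small }t\ne0,\qquad b_i=2\theta_{K_i}\ord_{K_i}(p^e),\]
while $\ell_i(0)=\infty$.

Let $c'$ be near $c$ and put $t_i=I_i(c')$. By Corollary \ref{cor:nearby}, the types of $X$ over $c'$ are among the $[I_S]_{c'}$ with $S\subset S(c')$, and their strata are products. For the system $(\xi,q)$ the measure on a stratum is the product measure. Composing with $g$ divides it by $|\det\dd g|_p$, because $X_{a\cdot F}=X_{(a\,\dd g)\cdot(\xi,q)}$ at each point and the lattice $\ft_m^\circ$ does not change. Hence
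\begin{equation}\label{eq:boxV}
V_X([I_S]_{c'})=\lambda\prod_{i\notin S}\ell_i(t_i),
\end{equation}
where $\lambda$ is the volume of the core and $0\cdot\infty=0$.

Now consider the coherent function
\[v=\lambda\sum_T\Big(\prod_{i\notin T}(-b_i)\Big)e_{I_T},\]
where $T$ runs over all sets of blocks. Over $c'$, the term of $T$ is supported on $[I_{T\cap S(c')}]_{c'}$. Summing over the $T$ with $T\cap S(c')=S$, and using $\gamma_i(0)=0$, we obtain
\begin{equation}\label{eq:boxv}
v([I_S]_{c'})=\lambda\prod_{i\notin S}\big(\gamma_i(t_i)-b_i\big).
\end{equation}
Every finite factor of \eqref{eq:boxV} equals the corresponding factor of \eqref{eq:boxv}. If \eqref{eq:boxV} is finite, then either all its factors are finite or one of them is zero. In both cases the two products agree. This proves existence.

The values \eqref{eq:boxv} lie in $\Z[1/p]$, and $v_M=V_M$ in rank $0$, so $v_M(\tau)\in R_\tau$. Let $\tau$ be minimal with $v_M(\tau)\ne0$. If some $\sigma<\tau$ occurred in $M$, a minimal such $\sigma$ would have a compact non-empty stratum, and then $v_M(\sigma)>0$, which is impossible. Hence $M_\tau$ is compact and $v_M(\tau)=V_M(\tau)>0$.
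\end{proof}

\subsection{Tame systems}

\begin{proposition}\label{prop:compact}
One can attach to every compact system $C$ a real-valued function $v_C$ on types, so that the following statements hold.
\begin{enumerate}
\item $v_{C\sqcup C'}=v_C+v_{C'}$.
\item $v_C(\tau)=V_C(\tau)$ whenever $V_C(\tau)<\infty$.
\item If $V_C=V_{C'}$ over a neighborhood of $c$, then $v_C=v_{C'}$ over $c$.
\item If $C$ is non-degenerate, $v_C$ is the function of Proposition \ref{prop:nondeg}, extended by zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Degenerate strata are compact, and on their types we put $v_C=V_C$.

Fix a non-degenerate type $\tau$ over $c$. For each degenerate type $\sigma$ over $c$ choose a reference box $X_\sigma=D_\sigma\times N_\sigma$. Unless $\sigma<\tau$, we choose it so small that it contains no point of type $\tau$. These choices may depend on $\tau$ but not on $C$. Put $\Phi_\sigma=V_{X_\sigma}/V_{X_\sigma}(\sigma)$. Cutting into translates of a small ball shows that the volume function of any box $D\times N_\sigma$ is $\Phi_\sigma$ times the volume of its core.

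We claim that there is a function $u$, coherent near $c$, such that
\begin{equation}\label{eq:subtract}
V_C-\sum_{\sigma}V_C(\sigma)\,\Phi_\sigma=u\quad\text{at almost all types near }c,
\end{equation}
where $\sigma$ runs over the finitely many degenerate types of $C$ over $c$. The left-hand side makes sense by Lemma \ref{lem:sard}. By Lemmas \ref{lem:transport} and \ref{lem:decomposition} we can write
\[C=C_0\sqcup\bigsqcup_j(D_j\times N_j),\qquad N_j\subset N_{\sigma_j},\]
where the boxes have degenerate types $\sigma_j$ and $C_0$ has no degenerate point over $c$. The compact systems $Y_j=D_j\times(N_{\sigma_j}\setminus N_j)$ have no degenerate point over $c$ either. Since degenerate points form a closed set, $C_0$ and the $Y_j$ are proper and non-degenerate over a ball around $c$. Then $u=v_{C_0}-\sum_jv_{Y_j}$ satisfies \eqref{eq:subtract}.

By Lemma \ref{lem:coherent} the germ of $u$ is unique, and we define $v_C(\tau)=u(\tau)$. Statements (1), (3) and (4) follow from this uniqueness. For (2), suppose that $V_C(\tau)<\infty$. By Lemma \ref{lem:infinite} no $\sigma_j$ satisfies $\sigma_j<\tau$, so the boxes $D_j\times N_{\sigma_j}$ contain no point of type $\tau$. Therefore $v_{Y_j}(\tau)=0$ and $u(\tau)=V_{C_0}(\tau)=V_C(\tau)$.
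\end{proof}

\begin{definition}\label{def:renormalized}
Let $M$ be a tame system. If $\partial M_\tau$ is not compact, we put $v_M(\tau)=\infty$. Otherwise we choose a compact open set $C\subset M$ containing $\partial M_\tau$, and put
\[v_M(\tau)=v_C(\tau)+\vol(M_\tau\setminus C).\]
We call $v_M$ the \emph{renormalized volume} of $M$.
\end{definition}

If $C\subset C'$ are two choices, then $(C'\setminus C)_\tau$ is compact. So parts (1) and (2) of Proposition \ref{prop:compact} show that the choice of $C$ does not matter. By part (3), $v_M$ is invariant under isomorphisms.

\begin{lemma}\label{lem:properties}
\begin{enumerate}
\item If $M_\tau$ is closed, then $v_M(\tau)=V_M(\tau)$.
\item If $U\subset M$ is compact and open, then $v_M=v_U+v_{M\setminus U}$ and $\ccal_M=\ccal_{M\setminus U}$.
\item If $F:M\to B$ is proper, then $v_M$ is determined by $V_M$. If $M$ is also non-degenerate, $v_M$ is the function of Proposition \ref{prop:nondeg}.
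\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $C=\varnothing$. For (2), removing $U$ does not affect the compactness of $\partial M_\tau$ or of $\overline{M_\tau}$; and if $C$ can be used for $M\setminus U$, then $U\sqcup C$ can be used for $M$. For (3) take for $C$ the preimage of a small ball and apply Proposition \ref{prop:compact}.
\end{proof}

\section{The classification}\label{sec:proofs}

\subsection{Uniqueness}

We write $M\sim M'$ if $v_M=v_{M'}$ and $\ccal_M=\ccal_{M'}$. The renormalized volume of a compact system is finite, so Lemma \ref{lem:properties}(2) gives a cancellation property:
\begin{equation}\label{eq:cancel}
\begin{gathered}
\text{if $M\sim M'$, and $U\subset M$ and $U'\subset M'$ are isomorphic compact open sets,}\\
\text{then $M\setminus U\sim M'\setminus U'$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:room}
Let $M\sim M'$. For every compact open set $P\subset M_\tau$ there is a compact open set $P'\subset M'_\tau$ of the same volume.
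\end{lemma}

\begin{proof}
We first show that the same types occur in $M$ and $M'$. If not, let $\rho$ have minimal rank among the types which occur in only one of them, say in $M$. A type $\sigma<\rho$ occurring in $M$ would occur in $M'$, and then so would $\rho$. Hence $M_\rho$ is closed, and $v_M(\rho)=V_M(\rho)>0=v_{M'}(\rho)$, a contradiction.

If $M'_\tau$ is not closed, it has infinite volume by Lemma \ref{lem:infinite}, and \eqref{eq:values} gives $P'$. If $M'_\tau$ is closed, no $\sigma<\tau$ occurs in either system. Then $M_\tau$ is closed too, and $V_M(\tau)=V_{M'}(\tau)$. If $P\ne M_\tau$, we have $\vol(P)<V_{M'}(\tau)$ and \eqref{eq:values} applies again. If $P=M_\tau$, then $\tau\in\ccal_M=\ccal_{M'}$, and we take $P'=M'_\tau$.
\end{proof}

\begin{lemma}\label{lem:embed}
If $M\sim M'$, every compact open set $C\subset M$ is isomorphic to an open subset of $M'$.
\end{lemma}

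\begin{proof}
Fix $c\in F(C)$, and let $\tau$ be a type of minimal rank in the fiber of $C$ over $c$. Then $C_\tau$ is compact and open in $M_\tau$. By Lemmas \ref{lem:room} and \ref{lem:transport}, it has a compact open neighborhood $U\subset C$ isomorphic to an open set $U'\subset M'$. By \eqref{eq:cancel} we may repeat the argument with $M\setminus U$, $M'\setminus U'$ and $C\setminus U$.

By Lemma \ref{lem:decomposition}, finitely many steps remove all points of minimal rank from the fiber, and so finitely many steps remove the whole fiber. The rest of $C$ is compact, and its image misses a ball $B_c$ around $c$. We have thus embedded $C\cap F^{-1}(B_c)$ in $M'$.

Two balls are either nested or disjoint, so $F(C)$ is covered by finitely many disjoint balls $B_c$. The corresponding embeddings have disjoint images, because they preserve $F$. Together they embed $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
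Isomorphic systems have the same invariants. Conversely, let $M\sim M'$. Write $M$ and $M'$ as unions of sequences of compact open sets $C_j$ and $C_j'$.

Suppose that we have an isomorphism between compact open sets $U\subset M$ and $U'\subset M'$, starting with the empty sets. By \eqref{eq:cancel} and Lemma \ref{lem:embed}, the set $C_j\setminus U$ embeds in $M'\setminus U'$. So we can extend the isomorphism until its domain contains $C_j$. By symmetry we can extend it again until its image contains $C_j'$. Doing this for $j=1,2,\ldots$ gives a bijection $M\to M'$ which is locally an isomorphism, and hence is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
All strata of a proper system are relatively compact. By Lemma \ref{lem:properties}(3), $V_M=V_{M'}$ implies $v_M=v_{M'}$, and Theorem \ref{thm:general} applies. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:base}]
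Replacing $F$ by $h\circ F$ turns the type $\tau$ into $h_*\tau$. As in the proof of \eqref{eq:boxV}, it divides the measure on each stratum by the locally constant function $|\det\dd h|_p$. This operation preserves coherent functions. By Proposition \ref{prop:nondeg} and Definition \ref{def:renormalized}, the renormalized volume changes in the same way. Now apply Theorem \ref{thm:general} to $h\circ F$ and $F'$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The map is well defined by Proposition \ref{prop:nondeg} and injective by Theorem \ref{thm:general}. Let $v$ be admissible and fix $c\in B$.

Let $\Sigma$ be the set of types $\tau$ such that $\tau\ge\sigma$ for some $\sigma$ over $c$ with $v(\sigma)\ne0$. It is finite, and we list it as $\tau_1,\ldots,\tau_s$ in order of non-decreasing rank. Starting from $M_0=\varnothing$, we construct compact non-degenerate systems $M_j$ with $v_{M_j}(\tau_i)=v(\tau_i)$ for $i\le j$.

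We obtain $M_j$ from $M_{j-1}$ by adding or removing a finite disjoint union $U$ of boxes of type $\tau_j$, taken in a normal chart. By Corollary \ref{cor:nearby}, only types $\tau\ge\tau_j$ occur in $U$ over $c$. So over $c$ this operation changes the renormalized volume only at these types, and at $\tau_j$ it changes it by the volume of the cores.

Let $\delta=v(\tau_j)-v_{M_{j-1}}(\tau_j)\in R_{\tau_j}$. If $\delta\ge0$, we add boxes whose cores have total volume $\delta$. This is always the case when $\tau_j$ is minimal in $\Sigma$, because then $v(\tau_j)>0$ and the earlier steps have not changed the value $0$ at $\tau_j$.

If $\delta<0$, there is therefore a minimal $\tau_i\in\Sigma$ with $\tau_i<\tau_j$. We have $v_{M_{j-1}}(\tau_i)=v(\tau_i)>0$, so $\tau_i$ occurs in $M_{j-1}$. By Lemma \ref{lem:infinite} the stratum of $\tau_j$ in $M_{j-1}$ has infinite volume. By \eqref{eq:values} and Lemma \ref{lem:transport}, we can remove boxes whose cores have total volume $-\delta$.

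In the end $v_{M_s}=v$ at all types over $c$. By \eqref{eq:expansion} the equality holds over a ball $B_c\subset B$ around $c$. Partition $B$ into countably many compact open sets, each contained in some $B_c$. Over each of them take the restriction of the corresponding system. The disjoint union is proper over $B$, and its renormalized volume is $v$.
\end{proof}

\section{The $p$-adic Jaynes-Cummings model}\label{sec:JC}

We use the following facts from \cite[Proposition 2.5 and Theorem 6.2]{CP-JC}. The circle $\mathrm{S}^1_p$ acts by automorphisms, rotating $(x,y)$ and $(u,v)$ simultaneously, with generator $X_J$. The points of rank $0$ are the poles $(0,0,\pm1,0,0)$, and they are non-degenerate. The points of rank $1$ are
\begin{equation}\label{eq:rank1}
(au,av,-a^2,u,v),\qquad(u,v)\ne(0,0),\quad a^2(u^2+v^2)+a^4=1.
\end{equation}
Put $b=uy-vx$. Then $(z,b)$ maps the fiber over $(j,h)$ to $E_{j,h}$. For $z\ne j$, the preimage of a point $(z,b)$ is one free orbit of $\mathrm{S}^1_p$ if $2(j-z)$ is a sum of two squares, and is empty otherwise.

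\begin{lemma}\label{lem:JC}
The degenerate points of the model are the points \eqref{eq:rank1} with $3a^4+1=0$.
\end{lemma}

\begin{proof}
Suppose that $a^4=1$. Then $u^2+v^2=0$, so $p\equiv1\bmod4$, and $\mathrm{S}^1_p\cong\Qp^\times$ acts on the point by scaling $(x,y,u,v)$. This moves it arbitrarily close to a pole, so it is non-degenerate by Corollary \ref{cor:nearby}.

Suppose that $a^4\ne1$. The image of the point is $j=(1-3a^4)/2a^2$, $h=(1-a^4)/2a$, and we have $z\ne j$ and $h\ne0$. Near the point, the quotient of $\{J=j\}$ by the flow of $J$ is the surface
\[4H^2-4h^2=P(z)-b^2,\]
on which $(z,b)$ are coordinates. The point is non-degenerate exactly when $H$ has non-degenerate Hessian on this surface, that is, when $P''(-a^2)=-2(3a^4+1)/a^2$ is not zero.
\end{proof}

\begin{remark}
Degenerate points do exist for some primes: for $p=7$ the polynomial $3a^4+1$ has a root $a\equiv2\bmod7$. They have to be excluded from the non-degeneracy statement in \cite[Proposition 2.5]{CP-JC}, whose proof divides by $3a^4+1$.
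\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:JC}]
By Lemma \ref{lem:JC} the degenerate points have rank $1$ and form at most four disjoint circles, each contained in a fiber. So the model is tame.

(1) The poles have different images, so each type of rank $0$ occurs once. Let $m$ be any other point, of type $\tau$. One of the functions $x\pm\ii y$, $u\pm\ii v$ is not zero at $m$; call it $\zeta$. The circle multiplies $\zeta$ by arbitrary elements of $\Qp^\times$. Take a compact open neighborhood of $m$ in its stratum on which $|\zeta|_p$ is constant. Outside any compact set it has infinitely many disjoint translates, all of the same volume. Hence the renormalized volume of $\tau$ is infinite. In any tame system, a stratum of infinite renormalized volume is not relatively compact. The statement now follows from Theorem \ref{thm:general}.

(2) At a critical point $z$ is a multiple root of $P$, so $(j,h)$ is a regular value. A non-zero number is a sum of two squares if and only if its order is even \cite[Corollary 4.4]{CP-JC}. We claim that $\ord(j-z)$ is even at every affine point of $E_{j,h}(\Qp)$ with $z\ne j$.

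If $\ord z<0$, then $2\ord b=3\ord z$, and the claim follows. If $\ord(j-z)>0$, then $p$ divides $b^2+4h^2=2(j-z)(1-z^2)$, and hence $p$ divides $h$. Since $P$ has no multiple root modulo $p$, we get $j\not\equiv\pm1\bmod p$, so $1-z^2$ is a unit. Then $\ord(j-z)=\ord(b^2+4h^2)$ is even. In the remaining case $\ord(j-z)=0$.

Up to sets of measure zero, the fiber is therefore a circle bundle over $E_{j,h}(\Qp)$. Each circle consists of $p+1$ orbits of the flow of $J$ with time in $p\Zp$ \cite[Corollary 4.3]{CP-JC}, so it has volume $(p+1)/p$. A direct computation gives $X_Hz=-b/2$. Hence the volume of the fiber is
\[\frac{p+1}{p}\int_{E_{j,h}(\Qp)}\Big|\frac{\dd z}{b}\Big|_p.\]
The curve has good reduction, and $\dd z/b$ generates the differentials of its smooth model over $\Zp$. So the points with a given reduction form a set of measure $1/p$ \cite[Theorem 2.2.5]{Weil}, and the integral is $\#E_{j,h}(\F_p)/p$.
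\end{proof}

\section{Two systems with the same volumes}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $f(t,y,\eta)=\eta^2+y^3-3pt^2y$. For $u\in\Zp^\times$, give $\Zp^4$ the form $\dd x\wedge\dd\xi+u\,\dd y\wedge\dd\eta$, and consider on it the two systems
\[A_u:\ \big(\xi,f(\xi,y,\eta)\big),\qquad\qquad B_u:\ \big(x\xi,f(x\xi,y,\eta)\big).\]
Since $p$ is not a square, $\partial f/\partial y$ and $\partial f/\partial\eta$ vanish together only at $t=y=\eta=0$. So the critical points of $A_u$ form the $x$-axis. They all have the same degenerate type $\sigma_u$, and this stratum has volume $1$.

The critical points of $B_u$ are of three kinds. The origin has rank $0$. The other points with $x=\xi=0$ are non-degenerate. The points of the punctured $x$-axis and $\xi$-axis have type $\sigma_u$, because $x\xi$ is a Darboux coordinate near them, and the measures on these axes are $|\dd x/x|_p$ and $|\dd\xi/\xi|_p$. Tameness fails only at the origin, and all the volumes are defined as before.

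Take $u=1+p$. We claim that $\sigma_u\ne\sigma_1$. An isomorphism of germs would induce, on the quotient of $\{\xi=0\}$ by the $x$-direction, a germ which preserves $\eta^2+y^3$ and has Jacobian $u^{\pm1}$. Its linear part preserves $\eta^2$, so it is $(y,\eta)\mapsto(\alpha y+\beta\eta,\pm\eta)$. Comparing the coefficients of $y^3$ gives $\alpha^3=1$. The Jacobian at the origin is then a root of unity, and $1+p$ is not.

Let
\[M=B_1\sqcup B_u\sqcup A_1,\qquad M'=B_1\sqcup B_u\sqcup A_u.\]
In both systems the strata of $\sigma_1$ and $\sigma_u$ have infinite volume. The regular strata of $A_1$ and $A_u$ have equal volumes, because $u$ is a unit. Hence $V_M=V_{M'}$.

Suppose that $\phi:M\to M'$ is an isomorphism. In both systems the only boundary point of the stratum of $\sigma_1$ is the origin of $B_1$. So $\phi$ fixes this point and, near it, preserves or exchanges the $x$-axis and the $\xi$-axis. Since $\phi$ is symplectic, its differential scales the two axes by factors whose product is $\pm1$. For large $e$ it therefore maps the two discs of radius $p^{-e}$ in these axes onto discs of radii $p^{-e+d}$ and $p^{-e-d}$, for some $d\in\Z$. The rest of the stratum of $\sigma_1$ has volume $2e(1-1/p)+1$ in $M$ and volume $2e(1-1/p)$ in $M'$. This is impossible, because $\phi$ preserves the measure.
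\end{proof}

\appendix
\section{The normal form at a non-degenerate point}\label{app:normal}

We prove Theorem \ref{thm:normal} by Newton's method, as in \cite{Ito} over the complex numbers and in \cite{Terskii} for $p$-adic points of rank $0$. The variables $\xi$ are handled by giving them degree $2$.

Start from the chart of Lemma \ref{lem:adapted}. After an affine change in the target we have $F=(\xi,f)$, where $f(\xi,w)$ takes values in $\ft^*$, vanishes to second order at the origin, and $f(0,w)$ has quadratic part $q$. Give $w$ degree $1$ and $\xi$ degree $2$, and write $O(d)$ for a series whose terms have degree at least $d$. Then $f=q+O(3)$.

We use the coordinates $y_j,\eta_j$ over $K'$ of Section \ref{sec:local}, and let $f_j$ be the component of $f$ which corresponds to $q_j$. For a series $u$ in $(\xi,y,\eta)$ with coefficients $u_\alpha$, and for $\rho>0$, put
\[\|u\|_\rho=\sup_\alpha|u_\alpha|_p\,\rho^{\deg\alpha-2}.\]
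Then $\|\{u,u'\}\|_\rho\le\|u\|_\rho\|u'\|_\rho$.

\smallskip
\emph{The inductive step.} Write $f=h+R$, where $h$ is the part of weight $0$. It is a series in $(\xi,q)$, and $h=q+O(4)$. Suppose that
\begin{equation}\label{eq:induction}
R=O(d+2),\qquad\|f_j-q_j\|_\rho\le p^{-2}\quad\text{for all }j.
\end{equation}
This holds at the start, with $d=1$ and $\rho$ small.

Let $R_{j,\mu}$ be the part of weight $\mu$ of $R_j$, and put $\lambda_{j,\mu}=\sum_l\mu_l\,\partial h_j/\partial q_l$. From $\{f_i,f_j\}=0$ and \eqref{eq:weight} we get
\[\lambda_{j,\mu}R_{i,\mu}=\lambda_{i,\mu}R_{j,\mu}+O(2d+2).\]
For each $\mu\ne0$ choose $i=i(\mu)$ with $|\mu_i|_p$ maximal. Then $\lambda_{i,\mu}=\mu_i(1+\epsilon)$, where $\epsilon$ has no constant term and $|\epsilon_\alpha|_p\,\rho^{\deg\alpha}\le p^{-2}$ for all $\alpha$. So dividing by $1+\epsilon$ does not increase the norm. Let $\chi$ be the sum of the terms of degree less than $2d+2$ in $\sum_{\mu\ne0}R_{i(\mu),\mu}/\lambda_{i(\mu),\mu}$. Then $\chi=O(d+2)$ and
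\begin{equation}\label{eq:homological}
\{\chi,h\}=R+O(2d+2).
\end{equation}
Since $\lambda_{i(\mu),\mu}$ is invertible, $\chi$ is the only polynomial of degree less than $2d+2$ without terms of weight $0$ which satisfies \eqref{eq:homological}. These conditions are invariant under the Galois group, so $\chi$ is defined over $\Qp$.

The weights which occur in $\chi$ have entries between $-(2d+1)$ and $2d+1$, so $|\mu_{i(\mu)}|_p^{-1}\le2d+1$. Hence $\|\chi\|_\rho\le(2d+1)p^{-2}$, and
\[\|\chi\|_{\rho'}\le p^{-2}\qquad\text{for all }\rho'\le\rho\,(2d+1)^{-1/d}.\]
Let $\Psi$ be the time-one map of $X_\chi$, defined by $u\circ\Psi=\sum_lX_\chi^lu/l!$. Since $|l!|_p^{-1}\le p^{l-1}$ for $l\ge1$, we have
\begin{equation}\label{eq:estimate}
\|u\circ\Psi-u\|_{\rho'}\le p^{-2}\|u\|_{\rho'}.
\end{equation}
The map $\Psi$ fixes $\xi$. Since $X_\chi x_l=\partial\chi/\partial\xi_l$, it adds to $x_l$ a series in $(\xi,w)$ which is $O(d)$ and has norm at most $(\rho')^{-2}$. Finally, $X_\chi$ raises degrees by at least $d$, so \eqref{eq:homological} gives
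\[f\circ\Psi=h+R+\{h,\chi\}+O(2d+2)=h+O(2d+2).\]
By \eqref{eq:estimate}, $f\circ\Psi$ satisfies \eqref{eq:induction} with $2d$ and $\rho\,(2d+1)^{-1/d}$ in place of $d$ and $\rho$.

\smallskip
\emph{Convergence.} Apply the step for $d=1,2,4,\ldots$. The radii decrease to a limit $\rho_\infty>0$, because $\sum_s2^{-s}\log(2^{s+1}+1)$ converges. The compositions of the maps $\Psi$ stabilize in each degree. They define a formal symplectic map $\Psi_\infty$ over $\Qp$ which fixes $\xi$.

By \eqref{eq:estimate} and the ultrametric inequality, the series $y_j\circ\Psi_\infty$, $\eta_j\circ\Psi_\infty$, $x_l\circ\Psi_\infty-x_l$ and $f_j\circ\Psi_\infty$ have finite norm at $\rho_\infty$. So they converge near the origin. The series $f\circ\Psi_\infty$ has weight $0$. It is therefore a convergent series in $(\xi,q)$, defined over $\Qp$, whose linear part is $q$. This proves Theorem \ref{thm:normal}. \qed

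\end{document}
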